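# Exact melting threshold of an ultrathin lubricant film with correlated temperature fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lorenz model of an ultrathin lubricant film with colored temperature noise is analyzed without an effective Fokker–Planck equation. The growth rate of the shear stress is proved to increase strictly with the temperature of the friction surfaces, for every ergodic Markov noise that has finite moments and obeys detailed balance. For Ornstein–Uhlenbeck noise of any intensity and correlation time there is therefore exactly one melting temperature. Below it, dry friction sets in with probability one. Above it there is a unique nontrivial stationary state, which is always intermittent near the threshold. At any intensity, a short correlation time lowers both the melting temperature and the temperature needed for sliding, contrary to the earlier prediction. The results cover amorphous and crystalline lubricants.

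## I. Introduction

A liquid confined to a few molecular layers between smooth surfaces can resist shear, flow, or alternate between the two. These behaviours give dry, sliding and stick-slip friction [1,2]. They have been described by a Ginzburg–Landau theory of shear melting [3], and by a Lorenz system for the stress, strain and temperature of the film [4].

Khomenko [5] added to the latter an Ornstein–Uhlenbeck temperature noise of intensity $I$ and correlation time $\tau_\lambda$ (see also [6]). He used an approximate one-dimensional Fokker–Planck equation. In it, the divergent peak of the stress distribution at zero disappears, and sliding sets in, at the surface temperature

$$T_{e0}=1+\frac1g+\Big(\tau_\lambda+\frac{2g}{\tau_\varepsilon+\tau_\sigma}\Big)I. \tag{1}$$

The constants are defined below. According to Eq. (1), correlations hinder sliding.

In related oscillators, noise-induced transitions are governed by a Lyapunov exponent. It is known explicitly for white noise [7]. For Ornstein–Uhlenbeck noise it has been studied by expansions, closures and simulations [8,9]. Moment Lyapunov exponents control the distribution near an unstable fixed point [10]. For the stochastic Lorenz system the sign criterion was proved in [11], and asymptotics and convergence were developed further in [12]. The same exponent is the inverse localization length of a random Schrödinger equation, and it is known to be positive for Markov potentials [13,14].

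These works do not determine how many times the stability changes as the surfaces are heated, when the noise is neither weak nor white. A periodic modulation, for example, can produce several instability windows.

Here it is shown that detailed balance excludes such windows. The main step is an exact sum-of-squares formula for the temperature derivative of the Lyapunov exponent (Sec. II B). To our knowledge, both the formula and the resulting monotonicity are new. The friction modes of the nonlinear model are then determined for all $I$ and $\tau_\lambda$ (Sec. II C). The term $+I\tau_\lambda$ in Eq. (1) is shown to have the wrong sign at short correlation times (Sec. II D). The first-order transition is treated in Sec. III.

## II. Continuous transition

### A. Basic equations

As in [5], the film temperature $T$ follows the shear stress $\sigma$ and strain $\varepsilon$ adiabatically:

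$$\tau_\sigma\dot\sigma=-\sigma+g\varepsilon,\qquad \tau_\varepsilon\dot\varepsilon=-\varepsilon+(T-1)\sigma,\qquad T=T_e-\sigma\varepsilon+\sigma^2+\lambda(t). \tag{2}$$

Here $\tau_\sigma,\tau_\varepsilon$ are relaxation times, $0<g<1$ is the reduced shear modulus, and $T_e$ is the surface temperature. We write $\tau\equiv\tau_\lambda$. The centered Gaussian noise has covariance $(I/\tau)e^{-|t-t'|/\tau}$.

Eliminating $\varepsilon$ gives

$$m\ddot\sigma+\gamma(\sigma)\dot\sigma=f(\sigma)+\sigma\lambda(t), \tag{3}$$

$$m=\frac{\tau_\sigma\tau_\varepsilon}{g},\qquad \gamma=\frac{\tau_\varepsilon+\tau_\sigma(1+\sigma^2)}{g},\qquad f=(T_e-T_{c0})\sigma-(g^{-1}-1)\sigma^3,$$

where $T_{c0}=1+g^{-1}$. No further approximation is made. Introduce

$$b=\frac{\gamma(0)}{2m},\qquad a=b^2+\frac{T_e-T_{c0}}m,\qquad w=\frac\lambda m,\qquad J=\frac I{m^2}. \tag{4}$$

Linearizing about the solidlike state $\sigma=0$ and putting $\sigma=e^{-bt}u$, we obtain

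$$\ddot u=Vu,\qquad V=a+w(t). \tag{5}$$

Let $\Gamma(a)=\lim t^{-1}\langle\ln\|M_t\|\rangle$, where $M_t$ is the propagator of Eq. (5). Small stresses grow at the rate $\Gamma-b$.

### B. Monotonicity of the growth rate

In this subsection the noise is more general. Let $\xi_t$ be a stationary, ergodic, reversible Markov process with law $\mu$. Its semigroup is $e^{-tN}$, where $N\ge0$ is self-adjoint in $L^2(\mu)$ and annihilates only the constants. Let $w(t)=w(\xi_t)$ be real and nonconstant, with all moments finite. We use the *bilinear* pairing and the Dirichlet form

$$(\chi_1,\chi_2)=\int\chi_1\chi_2\,d\mu,\qquad \mathcal E(\chi)=(\bar\chi,N\chi)\ge0.$$

For complex $a$, the function $\Gamma$ is nonnegative and subharmonic [15], and $\Gamma(\bar a)=\Gamma(a)$. Differentiating $|\dot u|^2+\kappa^2|u|^2$ gives, for every $\kappa>0$,

$$\Gamma(a)\le\frac{\langle|a+\kappa^2+w|\rangle}{2\kappa}. \tag{6}$$

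*Equation for the characteristic function.* Take $\eta=\operatorname{Im}a>0$. Let $u$ be the solution that is square integrable at $-\infty$, and put $z=\dot u/u$. This stationary process depends only on the past and is analytic in $a$. It satisfies the standard relations [13,16]

$$\dot z=V-z^2,\qquad \operatorname{Im}z(0)=\eta\int_{-\infty}^0\frac{|u(t)|^2}{|u(0)|^2}\,dt,\qquad \Gamma=\operatorname{Re}\langle z\rangle .$$

Put $\Delta^{-1}=10(1+\int_{-1}^0|V|dt)$. On $[-\Delta,0]$, the solution differs from the linear function $u(0)(1+z(0)t)$ by at most one ninth of the maximum modulus of that function. Hence $\operatorname{Im}z\ge{\rm const}\cdot\eta\Delta^3(1+|z|^2)$. It follows that $|z|$ and $1/\operatorname{Im}z$ have all moments, locally uniformly in $a$.

Following the Fourier method of Frisch, Lloyd and Halperin [17], define

$$\psi(k)=\langle e^{ikz(0)}\mid\xi_0\rangle,\qquad k\ge0.$$

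By the moment bounds, $\psi$ and its derivatives in $k$ and $a$ decay faster than any power of $k$, in every $L^p(\mu)$ with $p<\infty$.

For $\chi$ in the domain of $N$, the average $\langle e^{ikz(t)}\chi(\xi_t)\rangle$ is constant in time. Differentiating it gives $(\psi,N\chi)=ik(\psi''+V\psi,\chi)$. Since $N$ is self-adjoint, $\psi$ lies in its domain and

$$\psi''+V\psi+\frac ikN\psi=0,\qquad \psi(0)=1. \tag{7}$$

Thus $N\psi$ also decays rapidly, which justifies the integrations by parts below. Integrals without limits in this subsection run over $0<k<\infty$.

Differentiate Eq. (7) in $a$, pair with $\psi$, and integrate. Since $(1,\psi'(0))=i\langle z\rangle$, we find $\partial_a\langle z\rangle=-i\int(\psi,\psi)$. The derivative of $\Gamma$ in the real direction is therefore

$$\Gamma_a=\operatorname{Im}\int(\psi,\psi). \tag{8}$$

*Sum of squares.* To find the sign of this expression, introduce

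$$A=\int\psi,\qquad B=\int k\psi,\qquad F(k)=\int_0^k(k-l)\psi(l)\,dl,\qquad R=\frac Fk,\qquad \Psi=A-F'.$$

Then $F''=\psi=(kR')'+R'$ and $F(0)=F'(0)=0$. At large $k$, $F=kA-B$ up to rapidly decaying terms. Multiplying Eq. (7) by $k$ and integrating gives

$$VB=-1-iNA. \tag{9}$$

First pair Eq. (7) with $\bar F$. Integration by parts gives

$$\int(\bar F,\psi'')=\int\|\psi\|^2,\qquad \int(\bar F,V\psi)=(\bar A,VB)-\int(\bar\Psi,V\Psi),$$

$$\operatorname{Re}\int(\bar R,N\psi)=\tfrac12\mathcal E(A)-\int k\,\mathcal E(R').$$

Taking the imaginary part of the paired equation and using Eq. (9), we get

$$\operatorname{Im}(1,A)=\tfrac12\mathcal E(A)+\int k\,\mathcal E(R')+\eta\int\|\Psi\|^2. \tag{10}$$

Next pair Eq. (7) with $kF'-F/2$, without conjugation. The three terms are

$$\int\big(k\psi'+\tfrac32\psi,\psi\big)=\int(\psi,\psi),\qquad \frac12\int\frac d{dk}(kF'-F,VF')=\tfrac12(A,VB),$$

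$$i\int\big(F'-\tfrac12R,N\psi\big)=\frac i4(A,NA)+\frac i2\int k\,(R',NR').$$

Their sum vanishes. By Eq. (9),

$$\int(\psi,\psi)=\tfrac12(1,A)+\frac i4(A,NA)-\frac i2\int k\,(R',NR'). \tag{11}$$

Now combine Eqs. (8), (10) and (11), using

$$\mathcal E(\chi)=\mathcal E(\operatorname{Re}\chi)+\mathcal E(\operatorname{Im}\chi),\qquad \operatorname{Re}(\chi,N\chi)=\mathcal E(\operatorname{Re}\chi)-\mathcal E(\operatorname{Im}\chi).$$

All negative terms cancel:

$$\boxed{\;\Gamma_a=\tfrac12\,\mathcal E(\operatorname{Re}A)+\int k\,\mathcal E(\operatorname{Im}R')+\frac\eta2\int\|\Psi\|^2>0.\;} \tag{12}$$

*Passage to real $a$.* Suppose that $\Gamma_a\to0$ along a sequence approaching a real point. Since $|\psi|\le1$, a subsequence has a weak-$*$ limit $\psi_1+i\psi_2$. The limit solves Eq. (7) weakly, with real $V$. The averages $(1,\psi)$ have uniformly bounded second derivatives, so they converge locally uniformly and retain the value 1 at $k=0$.

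We have $R'=k^{-2}\int_0^kl\psi\,dl$, and $\mathcal E$ is weakly lower semicontinuous. Equation (12) and Fatou's lemma therefore show that $\psi_2$ is independent of $\xi$. The imaginary part of Eq. (7) then splits into

$$\psi_2''+\langle V\rangle\psi_2=0,\qquad N\psi_1=-k\psi_2\,(V-\langle V\rangle),$$

with $\psi_2(0)=0$. Pair the second equation with a function in the domain of $N$ that is not orthogonal to $V-\langle V\rangle$. This shows that $k\psi_2$ is bounded, and the first equation then forces $\psi_2=0$.

Consequently $\psi_1$ is also independent of $\xi$, and it is not identically zero. The real part of Eq. (7), $\psi_1''+V\psi_1=0$, now makes $V$ constant, a contradiction.

Thus $\Gamma_a$ has a positive lower bound $\delta$ at the nonreal points near any bounded real interval. For $a_1<a_2$ in that interval and small nonreal $\zeta$,

$$\Gamma(a_2+\zeta)-\Gamma(a_1+\zeta)\ge\delta(a_2-a_1).$$

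A subharmonic function is the limit of its averages over shrinking circles, so this also holds at $\zeta=0$. Its value at a point equals its upper limit along any segment ending there [18, Sec. 3.8]. Together with monotonicity, this gives continuity on the real axis.

Equation (6) with $\kappa^2=|a|$ shows that $\Gamma\to0$ as $a\to-\infty$, and that $\Gamma=O(|a|^{1/2})$ at large complex $a$. If $\Gamma$ were bounded on the real axis, the Phragmén–Lindelöf and Liouville theorems [18] would make it constant. We have proved the following.

**Result 1.** *For every noise in the above class, $\Gamma(a)$ is continuous and increases strictly from $0$ to $\infty$ on the real axis. Hence the equation $\Gamma=b$ determines exactly one temperature $T_e=T_m$.*

In Schrödinger language, the localization length in any such potential increases strictly with the energy $-a$, at any disorder strength. Detailed balance cannot be dropped. The process $w=\cos(t+\xi_0)$ with a uniform phase is a function of a stationary ergodic Markov process, and it gives the alternating stability bands of Mathieu's equation.

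### C. Friction modes

We return to Ornstein–Uhlenbeck noise and the nonlinear equation (3), adapting the Lyapunov-function approach of [10,11]. Only the following properties of the coefficients are used:

- $\gamma$ and $f/\sigma$ are locally Lipschitz, and smooth for $\sigma\ne0$;
- $\gamma>0$, and $\gamma/\sigma^2$ and $-f/\sigma^3$ have positive limits as $|\sigma|\to\infty$.

Put $\sigma=\rho\sin\varphi$ and $\dot\sigma=\rho\cos\varphi$. The letters $C,K,\delta$ denote positive constants.

*Accessibility.* Where $\sigma\ne0$, Eq. (3) can be solved for the noise, so every smooth arc is produced by a continuous noise path. The stress crosses zero freely when $\dot\sigma\ne0$. The noise has full support among continuous paths with a given initial value. Hence, from any state with $\rho>0$, every open set of states is reached with positive probability in any positive time.

For $\sigma\neq0$, the chain $w\to\dot\sigma\to\sigma$ satisfies Hörmander's condition. The process killed outside a small ball there has a continuous transition density [19]. With accessibility, this gives Doeblin's minorization on compact subsets of $\{\rho>0\}$.

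*Bounds on trajectories.* Let $\Phi=m^{-1}\int_0^\sigma\gamma$ and

$$H=\tfrac12\dot\sigma^2+\tfrac12(\dot\sigma+\Phi)^2-\frac2m\int_0^\sigma f+C.$$

For large $C$, this function is comparable to $1+\dot\sigma^2+\sigma^6$. Its derivative is

$$\dot H=\frac{\Phi f-\gamma\dot\sigma^2}{m}+w\sigma(2\dot\sigma+\Phi)\le-\delta H+K(1+|w|)H^{2/3}.$$

With $G=H^{1/3}$ and new constants, we have

$$\dot G\le-\delta G+K(1+|w|),\qquad |\dot\rho/\rho|+|\dot\varphi|\le K(G+|w|). \tag{13}$$

In particular, solutions exist for all time.

Write $w_t=w_0e^{-t/\tau}+w_t^0$, where $w^0$ is independent of the initial state. Integrate Eq. (13), and put $W=\kappa_1G+\kappa_2|w|$. Choosing first $\kappa_1$, then $\kappa_2$, and then $t_0$ large gives

$$3\,|\ln(\rho_t/\rho_0)|+2W_t\le\tfrac12W_0+\zeta_t,\qquad t\ge t_0. \tag{14}$$

Here $\zeta_t=C_t(1+\sup_{s\le t}|w^0_s|)$ has all exponential moments. The same bound holds for the linearized equation, with $W=\kappa_2|w|$. Where a fixed time is needed below, it is a multiple of $t_0$.

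*Moment exponents.* For the linearized equation and $|q|<3$, define

$$Q_t^q\chi(\varphi_0,w_0)=\langle(\rho_t/\rho_0)^q\chi(\varphi_t,w_t)\rangle .$$

This operator acts on continuous functions that are $o(e^{\kappa_2|w|})$, with the weighted supremum norm and $\varphi$ taken modulo $\pi$. The noise enters $\dot\varphi$ through $-w\sin^2\varphi$, and $\dot\varphi=1$ at $\varphi=0$. So Hörmander's condition holds everywhere and the kernel is continuous.

By Eq. (14), $Q^q_t$ is a norm limit of its truncations in $w$, and is therefore compact. It is also analytic in $q$. By accessibility, it maps nonzero nonnegative functions to strictly positive ones.

By the Perron–Frobenius theorem [20], such an operator has a simple, strictly dominant eigenvalue $e^{\Lambda(q)t}$. The eigenfunction is positive and the eigenmeasure has full support. In particular,

$$\Lambda(q)=\lim t^{-1}\ln\langle(\rho_t/\rho_0)^q\rangle$$

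is analytic, convex and independent of the initial state. Moreover,

$$\Lambda(0)=0,\qquad \Lambda'(0)=\Gamma-b,\qquad \Lambda(-2)=2b. \tag{15}$$

The second equality holds because $t^{-1}\ln\rho_t\to\Lambda'(0)$, in probability and in mean, for every initial direction. For the third, the average of $(\rho_t/\rho_0)^{-2}$ over $\varphi_0$ is the inverse determinant of the propagator, $e^{2bt}$.

Thus for $T_e>T_m$ there is exactly one $\nu\in(0,2)$ with

$$\Lambda(-\nu)=0. \tag{16}$$

*Temperatures below $T_m$.* By Oseledets' theorem [21], for any $\delta>0$ and almost every noise path, the linearized propagator from $s$ to $t$ is bounded by $Ce^{(\Gamma-b+\delta)(t-s)+\delta s}$, with random $C$. The nonlinear terms are $O(\rho^2)$ and contain no noise. Variation of constants then shows that all solutions starting within a random positive radius decay exponentially.

At unit time the noise has a density that is positive, locally uniformly in $w_0$. The probability of exponential decay is therefore bounded below on a set $\{\rho_0<\delta,\ |w_0|<1\}$. By accessibility, it is bounded below on every compact set. By Eq. (13), the process returns to a fixed compact set at arbitrarily late times. Lévy's zero–one law makes the probability of decay equal to one.

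*Temperatures above $T_m$.* Take $0<r<\nu$ and put $\mathcal V=\rho^{-r}e^W$. Since $\Lambda(-r)<0$, we can fix $t$ with $\|Q_t^{-r}\|\le1/4$. Equation (14) gives $\mathcal V_t/\mathcal V_0\le e^{\zeta_t-W_0/2}$. There are three cases.

- If $W_0$ is large, the mean of this ratio is at most $1/2$.
- If $W_0$ is bounded and $\rho_0$ is small, the same holds by dominated convergence to the linearized equation.
- On the remaining compact set, $\langle\mathcal V_t\rangle$ is bounded.

Hence $\langle\mathcal V_t\rangle\le\mathcal V_0/2+C$. Together with the minorization, this is the hypothesis of Harris' theorem [22]. It yields a unique stationary law on $\{\rho>0\}$, exponential convergence to that law, and $\langle\mathcal V\rangle<\infty$.

Now take $\nu<r<3$, so that $\Lambda(-r)>0$. For large $t$, $Q_t^{-r}\mathbf 1_{\{|w|<1\}}\ge4$ on $|w_0|\le1$. Paths with $\rho_t\ge\rho_0$ contribute at most 1. By Fatou's lemma and compactness, the nonlinear process satisfies, for small $\delta$,

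$$\langle\mathcal U_t\rangle\ge2\,\mathcal U_0,\qquad \mathcal U=\rho^{-r}\mathbf 1_{\{\rho<\delta,\ |w|<1\}}. \tag{17}$$

The stationary mean of $\mathcal U$ is positive, so it must be infinite. Hence $\langle|\sigma|^{-r}\rangle=\infty$.

At $T_e=T_m$, analyticity, convexity and Eq. (15) give $\Lambda(-r)>0$ for every $0<r<3$. The argument for Eq. (17) tolerates a small change of $T_e$. Therefore $\nu\to0$ as $T_e\downarrow T_m$.

Finally, take $0<r<\nu$ with $r\le1$, and let $s>0$. By Eq. (13),

$$\frac d{dt}\Big[\frac{\cos\varphi}{\rho}\arctan\frac\sigma s\Big]=\frac{s}{s^2+\sigma^2}+O\Big((G+|w|)\min(\rho^{-1},s^{-1})\Big).$$

The left side has zero stationary mean, and the last term is at most $Cs^{r-1}\mathcal V$. It follows that

$$\operatorname{Prob}(|\sigma|<s)=O(s^r),\qquad s\to0. \tag{18}$$

For $r>\nu$, such a bound would contradict the divergence of the negative moments.

**Result 2.** *Let $I,\tau>0$ be arbitrary, and let $\rho_0>0$.*

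*(a) For $T_e<T_m$, the stress tends to zero exponentially with probability one.*

*(b) For $T_e>T_m$, the process converges in law to a unique stationary state with $\rho>0$. Equation (18) holds if $r<\nu$ and $r\le1$, and fails if $r>\nu$.*

*(c) The exponent $\nu$ tends to zero as $T_e\downarrow T_m$.*

Case (a) is dry friction. For $\nu<1$ the stationary distribution has a divergent peak at zero stress, so the film alternates between nearly solid and molten states. We call this intermittent mode stick-slip. By (c), it adjoins the melting line at every $I>0$. For $\nu>1$ the divergent peak is absent and the film slides.

Reference [5] classifies the modes by counting maxima of the distribution. The exact counterpart of its line (1) is the condition $\Lambda(-1)=0$, and melting occurs strictly below it.

### D. Influence of correlation time

Fix $I$ and let $\tau\to0$. Put $L=\Lambda(-1)-b$, the moment exponent of order $-1$ for Eq. (5). The sliding condition $\nu>1$ reads $L<-b$.

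Denote the white-noise exponents by $\Gamma_0(a)$ and $L_0(a)$. The first is [7]

$$\Gamma_0(a)=\frac12\,\frac{\int_0^\infty y^{1/2}e^{(ay-y^3/12)/J}dy}{\int_0^\infty y^{-1/2}e^{(ay-y^3/12)/J}dy}. \tag{19}$$

Its derivative is proportional to a variance and is positive.

*Comparison with white noise.* We use perturbed test functions [23]. Write $w=c\xi/\tau$, where $c=\sqrt{J\tau}$ and $\xi$ has unit variance. Introduce $v=\dot u+c\xi u$ and

$$X=v\partial_u+au\partial_v,\qquad Y=u\partial_v,\qquad Z=[X,Y]=v\partial_v-u\partial_u .$$

The exact generator of $(u,v,\xi)$ is

$$\mathcal G=X+JY^2+c\xi Z-c^2\xi^2Y+\frac{2c}\tau Y\partial_\xi+\frac1\tau(\partial_\xi^2-\xi\partial_\xi).$$

For a function $h(u,v)$, put

$$\tilde h=h-c^2Y^2h+c\tau\xi Zh-\tfrac12c^2\tau(\xi^2-1)Yh.$$

Using $[X,Y^2]=2YZ-2Y$, direct substitution gives

$$\mathcal G\tilde h=(1-c^2Y^2)\,\mathcal G_1h+O\big(\tau^{3/2}(1+\xi^4)\big),\qquad \mathcal G_1=X+c^2Y+JY^2. \tag{20}$$

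The coefficients of the remainder are products of $X,Y,Z$ applied to $h$. The operator $\mathcal G_1$ is exactly the white-noise generator with $a$ replaced by $a+J\tau$.

Its angular diffusion is hypoelliptic and irreducible. It therefore has the following two smooth functions, with angular derivatives bounded locally uniformly in $a$ [10,24].

The first equals $\frac12\ln(u^2+v^2)$ plus a function of the angle, and satisfies $\mathcal G_1h=\Gamma_0(a+J\tau)$. Averaging Eq. (20) over a long time gives

$$\Gamma(a)=\Gamma_0(a+J\tau)+O(\tau^{3/2}). \tag{21}$$

The second is positive, even and homogeneous of degree $-1$. It satisfies $\mathcal G_1h=L_1h$, where $L_1=L_0(a+J\tau)$. Put $\hat h=he^{\xi^2/8}$ and $h_\pm=\tilde h\pm\tau^{5/2}\hat h$. For small $\tau$,

$$\tau(\mathcal G-L_1)\hat h\le Ch-\hat h,\qquad |h_\pm-h|\le C\tau\hat h,\qquad h_+\ge h/2,\qquad h_-\le2h.$$

Together with Eq. (20), these inequalities imply

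$$\pm(\mathcal G-L_1)h_\pm\le\tau^{3/2}\big(Kh-\tfrac12\hat h\big)\le K\tau^{3/2}h_\pm .$$

Dynkin's formula, started from $\xi=0$, confines the growth rate of $\langle h\rangle$ to $L_1\pm K\tau^{3/2}$. By Sec. II C this rate is $L$. Hence

$$L(a)=L_0(a+J\tau)+O(\tau^{3/2}). \tag{22}$$

Equations (21) and (22) are uniform for bounded $a$.

*Sliding boundary for white noise.* To convert Eq. (22) into a temperature shift, we must show that $L_0'<0$. Choose the time unit so that $J=1$. Put $E=-L_0(a)$, $U=z^2-a$ and $p(z)=h(1,-z)$, where $h$ is now the white-noise eigenfunction at $a$. The eigenvalue equation (cf. [25]) is

$$p''+Up'+(z+E)p=0. \tag{23}$$

Smoothness of $h$ at $u=0$ gives $p\propto|z|^{-1}(1+E/z+\dots)$, with the same constant at both infinities. Multiplying Eq. (23) by $p$ gives $E\int p^2=\int p'^2$, so $E>0$.

The adjoint solution is $\tilde p(z)=p(-z)$. Differentiation in $a$ therefore gives

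$$E'\int_{-\infty}^\infty p\tilde p\,dz=\int_{-\infty}^\infty\tilde p\,p'\,dz=-2\int_0^\infty(p-\tilde p)\,\tilde p'\,dz. \tag{24}$$

We show that $p\ge\tilde p$ and $\tilde p'<0$ for $z>0$.

Let $D=p\tilde p$ and $\ell=\ln(p/\tilde p)$. By Eq. (23), $D(\ell'+U)$ is constant. It is positive at infinity, and we normalize it to 1. Then

$$\ell'=\frac1D-U,\qquad \frac{(\sqrt D)''}{\sqrt D}=\frac{U^2}4-E-\frac1{4D^2}. \tag{25}$$

Where $U\le0$ we have $\ell'>0$. Where $U>0$, put $y=\sqrt{UD}$. There $\ell'$ has the sign of $1-y$, and

$$\frac Uy\Big(\frac{y'}U\Big)'=\frac{U^2}4(1-y^{-4})-\frac{S}{U^2},\qquad S=EU^2+2z^2+a. \tag{26}$$

At large $z$, $\ell'\simeq-2E/z^2$, so $y>1$. For $a\geq0$, $y$ vanishes at $z=\sqrt a$. For $a<0$, it is smooth and even.

Suppose that $\ell'$ passes from negative to positive values on $z\ge0$. Then $y$ has a local maximum above 1, followed by a local minimum below 1. Equation (26) requires $S>0$ at the first point and $S<0$ at the second. This is impossible, since $S$ increases in this region. As $\ell(0)=\ell(\infty)=0$, we conclude that $p\ge\tilde p$ for $z>0$, and hence $p'(0)\ge0$.

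Next, by Eq. (23), the function $e^{z^3/3-az}p'$ rises from zero at $-\infty$ until $z=-E$, and decreases afterwards. It is nonnegative at $z=0$, so it is positive for $z<0$. Thus $\tilde p'<0$ for $z>0$. Since $p\not\equiv\tilde p$, Eq. (24) gives $E'>0$.

It remains to find the range of $E$. Jensen's inequality gives $E\le\Gamma_0$, which tends to zero as $a\to-\infty$. For $a>0$, integrating Eq. (25) over the real line gives

$$4E\int D=\int D\ell'^2+4\int\big[(\sqrt D)'\big]^2\ge4\int_{U<0}|U|=\tfrac{16}3a^{3/2}. \tag{27}$$

The functions $p\,e^{(z^3/3-az)/2}$ and its reflection solve $(-\partial_z^2+U^2/4-E)\chi=0$. They decay at opposite ends and have unit Wronskian, so $D$ is the diagonal of the Green function of this operator. The Golden–Thompson inequality gives

$$\operatorname{tr}\big(-\partial_z^2+U^2/4+1\big)^{-1}\le\int(U^2+4)^{-1/2}dz\to0,\qquad a\to\infty.$$

If $E$ remained bounded, $\int D$ would tend to zero, contradicting Eq. (27). Thus $E$ increases from $0$ to $\infty$ with nonzero derivative. Combining this with Eqs. (4), (21) and (22), we obtain the following.

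**Result 3.** *For every $I>0$, the white-noise equations $\Gamma_0=b$ and $L_0=-b$ have unique roots $T_m^0$ and $T_s^0$. As $\tau_\lambda\to0$, the melting and sliding boundaries are*

$$T_m=T_m^0-\frac{I\tau_\lambda}m+O(\tau_\lambda^{3/2}),\qquad T_s=T_s^0-\frac{I\tau_\lambda}m+O(\tau_\lambda^{3/2}). \tag{28}$$

*The second formula means that, in any fixed bounded range of $T_e$, sliding occurs above the indicated window and does not occur below it.*

Short correlations thus move both boundaries down by the same amount. The term $+I\tau_\lambda$ of Eq. (1) must be replaced by $-gI\tau_\lambda/(\tau_\sigma\tau_\varepsilon)$, however strong the noise is.

For weak noise and $a=-1$, Eq. (21) gives the correction $J^2\tau/4$. This agrees with Eqs. (60) and (67) of [8], where the noise amplitude is $2J$. It contradicts the second-order coefficient printed in Eq. (37) of that paper.

## III. Influence of deformational defect of modulus

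For a crystalline lubricant, Ref. [5] replaces the first of Eqs. (2) by

$$\tau_p\dot\sigma=-\Sigma(\sigma)+g_\Theta\varepsilon,\qquad \Sigma=\sigma\Big(1+\frac{\theta^{-1}-1}{1+|\sigma|/\alpha}\Big). \tag{29}$$

Here $\tau_p$ is the plastic relaxation time, $\alpha>0$ is the reduced plastic stress, and $0<\theta<1$ is the ratio of the plastic and elastic slopes. We take $0<g_\Theta<1$. The stress can change sign, so we have extended the law to negative $\sigma$ as an odd function.

Eliminating the strain again gives Eq. (3), with

$$m=\frac{\tau_p\tau_\varepsilon}{g_\Theta},\qquad \gamma=\frac{\tau_\varepsilon\Sigma'+\tau_p(1+\sigma^2)}{g_\Theta},\qquad f=(T_e-1)\sigma+\sigma^3-\frac{(1+\sigma^2)\Sigma}{g_\Theta}.$$

These coefficients have the properties listed in Sec. II C. Results 1–3 therefore hold, with

$$T_{c0}=1+\frac1{\theta g_\Theta},\qquad b=\frac12\Big(\frac1{\theta\tau_p}+\frac1{\tau_\varepsilon}\Big).$$

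Neither $T_m$ nor $\nu$ depends on $\alpha$.

Without noise, this model has a hysteresis interval below $T_{c0}$ in which dry and sliding friction are both stable. By Result 2, two such attracting states never coexist at $I>0$ and $T_e\neq T_m$. In particular, sliding below $T_m$ is always transient.

An explicit bound follows from Eq. (6) with $\kappa=b$ and the Cauchy–Schwarz inequality. Whenever the square root is real,

$$T_m\ge T_{c0}-2mb^2+\sqrt{4m^2b^4-I/\tau_\lambda}. \tag{30}$$

Consider the parameters of Fig. 4 in [5]: $\tau_p=\tau_\varepsilon=\tau_\lambda=0.1$, $\theta^{-1}=7$, $\alpha=0.3$, $g_\Theta=0.4$ and $I=4.5$. Then $T_{c0}=18.5$ and $2mb^2=80$, so $T_m>18.2$. At $\sigma=0.6$ one has $f/\sigma=T_e-10.84$, so the noiseless film can slide at any $T_e>10.84$. Throughout $10.84<T_e\le18.2$, the noise destroys this sliding state with probability one.

## IV. Conclusion

For temperature noise that obeys detailed balance, heating the friction surfaces always increases the growth rate of the shear stress. This follows from the identity (12), which contains no small parameter. It also shows that the localization length in a reversible Markov potential is strictly monotone in energy.

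For Ornstein–Uhlenbeck noise, amorphous and crystalline films each have a single melting temperature. Dry friction is the certain outcome below it, and a stick-slip domain lies immediately above it. The divergence of the stress distribution at zero is governed by the root of Eq. (16). Short correlations lower both the melting and the sliding boundary by $I\tau_\lambda/m$, which reverses the trend predicted in [5].

Some questions remain open. Uniqueness of the sliding boundary has been proved for white noise, and only within an $O(\tau_\lambda^{3/2})$ window in bounded temperature ranges for colored noise. Equation (28) makes no claim about long correlation times. The point $T_e=T_m$ and the fractional variant of the model have not been treated.
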